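\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Pf}{\noindent\textbf{Proof:} }
\newcommand{\EndProof}{\hfill$\square$\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\Tt}{\widetilde{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\dnc}{\mathrm{dim}_{\mathrm{nc}}}
\newcommand{\inc}{\mathrm{ind}_{\mathrm{nc}}}

\begin{document}
\title{The Smallest Noncongruence Representation of a Chevalley Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

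\begin{abstract}
We determine the least dimension of a noncongruence representation of a simply-connected Chevalley group of rank at least $2$ over the integers of any totally imaginary number field $k$. For $\SL_\ell$ it is $2^{[k:\Q]\lfloor(\ell^2-1)/2\rfloor}$. When $\sqrt{-1}\in k$ we also determine the least index of a noncongruence subgroup. These results rest on a lower bound for the dimension of a genuine representation of a wild cover of a hyperspecial compact subgroup, which is sharp for double covers. The same bound shows that for $\ell\ge3$ the least dimension of a faithful complex representation of the Steinberg group $\St_\ell(\Z)$ is $2^{\lfloor(\ell^2-1)/2\rfloor}+\ell$.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a totally imaginary number field with ring of integers $\OO_k$. Put $\Gamma=\G(\OO_k)$, where $\G$ is the simply-connected Chevalley group of an irreducible root system $\Phi$. If $\Phi=A_1$, assume that $[k:\Q]\ge4$. By the work of Bass-Milnor-Serre \cite{BMS67}, Matsumoto \cite{M69}, and Serre \cite{Se70}, the profinite completion of $\Gamma$ is a central extension
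\begin{equation}\label{Global}
1\rightarrow C\rightarrow\widehat\Gamma\rightarrow\prod_{v\nmid\infty}\G(\OO_v)\rightarrow1,
\end{equation}
where $C$ is isomorphic to the group of roots of unity in $k$. Thus $\Gamma$ has noncongruence subgroups of finite index, and one can ask how soon they appear. Let $\inc(\Gamma)$ be the least index of such a subgroup. Let $\dnc(\Gamma)$ be the least dimension of a \textit{noncongruence representation}, that is, a complex representation with finite image whose kernel is not a congruence subgroup.

The problem of the least index has been studied for groups with infinite congruence kernel. For the modular group the answer is $7$ (Wohlfahrt \cite{W64}). Grunewald-Schwermer \cite{GS99} solved it for $\SL_2$ over imaginary quadratic rings, and Mason-Schweizer \cite{MS03} treated $\SL_2$ over function fields. For the groups $\Gamma$ above, \cite{BMS67} determines the levels at which noncongruence subgroups occur, but we know of no earlier determination of $\inc(\Gamma)$ or $\dnc(\Gamma)$.

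The $n$-fold metaplectic cover splits over $\G(\OO_v)$ when $v\nmid n$, so both numbers are governed by the wild case $v\mid n$. Here several small representations are known. For symplectic groups they come from the Weil representation; see for instance \cite{BCRR}. Noguchi \cite{N21} determined the genuine characters of the double cover of $\SL_2(\OO_v)$. For simply-laced double covers, a genuine representation of least level was constructed by Savin \cite{S12} over unramified extensions of $\Q_2$, and by Karasiewicz-Takeda \cite{KT25} over all $2$-adic fields. To compute $\dnc(\Gamma)$ we need such a representation in every type. We also need a lower bound that holds at every level and for covers of every degree.

In this paper we provide both. Let $\nu=\nu(\Phi)$ be given by the following table.
\begin{center}\medskip
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}\hline
$\Phi$&$A_r$&$B_r,\ D_r$&$C_r$&$E_6$&$E_7$&$E_8$&$F_4$&$G_2$\\\hline
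$\nu$&$\lfloor r(r+2)/2\rfloor$&$r(r-1)+\lfloor(r-1)/2\rfloor$&$r$&$39$&$66$&$124$&$13$&$7$\\\hline
\end{tabular}\medskip
\end{center}

\begin{theorem}\label{MainDim}
We have $\dnc(\Gamma)=2^{\nu[k:\Q]}$, with two exceptions.
\begin{enumerate}
\item If $\Phi=G_2$ and $\sqrt{-3}\in k$, then $\dnc(\Gamma)=3^{7[k:\Q]/2}$.
\item If $\Phi=A_1$, then $\dnc(\Gamma)=2^{[k:\Q]-t}$, where $t$ is the number of primes of $k$ of norm $2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{MainIndex}
Suppose that $\Phi$ has rank at least $2$. If $\Phi=G_2$ and $\sqrt{-3}\in k$, then $\inc(\Gamma)=3^{1+7[k:\Q]/2}$. Otherwise
\[\inc(\Gamma)\ge2^{1+\nu[k:\Q]}.\]
Equality holds if $\sqrt{-1}\in k$. It also holds if every prime above $2$ has even ramification index and $\Phi$ is $A_{2j}$, $E_6$, $E_8$, or $G_2$.
\end{theorem}

For example, the smallest noncongruence representation of $\SL_3(\Z[i])$ has dimension $256$, and the least index of a noncongruence subgroup is $512$. For the fields not listed in Theorem \ref{MainIndex} we prove only the inequality. The local results also apply over $\Z$.

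\begin{theorem}\label{MainSt}
For $\ell\ge3$, the least dimension of a faithful complex representation of the Steinberg group $\St_\ell(\Z)$ is $2^{\lfloor(\ell^2-1)/2\rfloor}+\ell$.
\end{theorem}

For $\ell\ge5$ this group is the universal central extension of $\SL_\ell(\Z)$.

The paper is arranged as follows. Section \ref{Notation} fixes notation. Section \ref{Splitting} splits the $p$-fold cover over a subgroup built from a ring of approximate $p$-th powers (Proposition \ref{Carpet}). For simply-laced groups over $\Q_2$ this is the splitting of $\Gamma_1(4)$ proved by Karasiewicz \cite{K21}.

In Section \ref{Level} we bound the dimension of a genuine representation of least level, by computing commutators between the layers of the congruence filtration (Proposition \ref{MinLevel}). In Section \ref{Construction} we show that this bound is attained (Theorem \ref{Existence}).

Section \ref{Higher} contains the main local result, a lower bound for all genuine representations (Theorem \ref{Lower}). Higher levels are handled by induction on the rank, using the Heisenberg parabolic subgroup.

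Theorems \ref{MainDim} and \ref{MainIndex} are proved in Section \ref{Noncongruence}, and Theorem \ref{MainSt} in Section \ref{Steinberg}.

\section{Notation}\label{Notation}

\subsection{Root System}

Let $\Delta\subset\Phi^+\subset\Phi$ be the simple and positive roots, and let $Y$ be the coroot lattice. In the simply-laced case all roots are called long. Let $Q$ be the Weyl-invariant quadratic form on $Y$ with $Q(\alpha^\vee)=1$ for long $\alpha$. Its bilinear form $B$ satisfies $B(\alpha^\vee,y)=Q(\alpha^\vee)\langle\alpha,y\rangle$. For a prime $p$ put
\[\Phi_p=\{\alpha\in\Phi: p\nmid Q(\alpha^\vee)\},\qquad Y_p=\{y\in Y:B(y,Y)\subseteq p\Z\},\]
\[r_p=\dim_{\mathbb F_p}Y/Y_p,\qquad N_p=|\Phi_p|+r_p.\]
We have $\Phi_p=\Phi$, except that $\Phi_p$ is the set of long roots for $p=2$ in types $B,C,F$ and for $p=3$ in type $G_2$. If $\alpha\notin\Phi_p$, then $\alpha^\vee\in Y_p$. The table in the introduction lists $\nu=N_2/2$. In type $G_2$ we have $N_3=7$. In types $A_{2j},E_6,E_8,G_2$ we have $Y_2=2Y$.

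\subsection{Hilbert Symbol}

Until Section \ref{Noncongruence}, $F$ is an extension of $\Q_p$ of degree $d$ containing $\mu_n$, where $n>1$ is a power of $p$. We write $\OO,\pp,\varpi,q,e$ for its ring of integers, maximal ideal, uniformizer, residue cardinality, and ramification index. Thus $q^e=p^d$. Put $U^i=1+\pp^i$ and
\[c=pe/(p-1).\]
This is an integer divisible by $p$, and exactly $e$ integers between $0$ and $c$ are prime to $p$. Recall that $U^{c+1}\subseteq F^{\times p}$, that $U^c\not\subseteq F^{\times p}$, and that $F(u^{1/p})/F$ is unramified for $u\in U^c$; see \cite{FV02}.

Let $(\cdot,\cdot)$ be the Hilbert symbol of order $n$. For nonzero $a,b\in\pp$ and $w=1-ab$, the relation $(x,1-x)=1$ at $x=a(1-b)/w$ gives
\begin{equation}\label{Id}
(a,w)=\Big(\frac{1-b}{w},\frac{1-a}{w}\Big).
\end{equation}
We write $\kappa(a,b)=(-a,1+ab)$ for the Dennis-Stein symbol \cite{DS75}, with $\kappa(0,b)=1$.

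\begin{lemma}\label{Symbol}
Let $n=p$. Then $\lambda(z)=(\varpi,1+z)$ is a nontrivial character of $\pp^c/\pp^{c+1}$. If $a,b\in\OO$ are nonzero and $ab\in\pp^c$, then $\kappa(a,b)=\lambda(ab)^{\mathrm{val}(a)}$. If moreover $a,b\in\pp$, then $(1+a,1+b)=\lambda(ab)^{\mathrm{val}(a)}$.
\end{lemma}

\Pf Units are norms in unramified extensions, so $(\OO^\times,U^c)=1$. The first two claims follow. Applied to $-a,-b$, identity \eqref{Id} becomes $(-a,1-ab)=(1+b,1+a)$, which gives the last claim.\EndProof

\subsection{Covering Group}

Let $\widetilde G$ be Matsumoto's central extension of $\G(F)$ by $\mu_n$ attached to $(\cdot,\cdot)$, and let $T\subset \G(F)$ be the standard split torus. A tilde denotes the preimage in $\widetilde G$. We write $x_\alpha(a)\in\widetilde G$ for the canonical lifts of the root elements, and set
\[w_\alpha(u)=x_\alpha(u)x_{-\alpha}(-u^{-1})x_\alpha(u),\qquad h_\alpha(u)=w_\alpha(u)w_\alpha(-1),\qquad w_\alpha=w_\alpha(1).\]
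Each $x_\alpha$ is additive, and the subgroup generated by the root elements of a positive system maps injectively to $\G(F)$. We use the following relations, in which $t\in\Tt$ (see \cite{St68,M69}, and \cite[Proposition 2.7]{S73} for \eqref{R4}):
\begin{gather}
[x_\alpha(a),x_\beta(b)]=\textstyle\prod_{i,j>0}x_{i\alpha+j\beta}(C_{ij}a^ib^j)\qquad(\beta\ne-\alpha),\label{R1}\\
tx_\alpha(a)t^{-1}=x_\alpha(\alpha(t)a),\qquad w_\beta x_\alpha(a)w_\beta^{-1}=x_{s_\beta\alpha}(\pm a),\label{R2}\\
h_\alpha(u)h_\alpha(v)=(u,v)^{Q(\alpha^\vee)}h_\alpha(uv),\qquad[h_\alpha(u),h_\beta(v)]=(u,v)^{B(\alpha^\vee,\beta^\vee)},\label{R3}\\
x_\alpha(a)x_{-\alpha}(b)=\kappa(a,b)^{Q(\alpha^\vee)}x_{-\alpha}(b/u)h_\alpha(u)x_\alpha(a/u)\qquad(u=1+ab\ne0),\label{R4}\\
w_\alpha tw_\alpha^{-1}=t\,h_\alpha(\alpha(t)^{-1}),\qquad w_\beta h_\alpha(u)w_\beta^{-1}=(u,\pm1)^{Q(\alpha^\vee)}h_{s_\beta\alpha}(u).\label{R5}
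\end{gather}
Here the $C_{ij}$ are the Chevalley structure constants.

Let $K=\G(\OO)$, and let $K_i$ be the kernel of reduction modulo $\pp^i$. For $i\ge1$, the group $K_i$ is generated by the images of the $x_\alpha(\pp^i)$ and $h_\alpha(U^i)$, and $[K_i,K_j]\subseteq K_{i+j}$. Let $I$ be the preimage in $K$ of the positive unipotent subgroup of $\G(\mathbb F_q)$. The group $\Kt$ is generated by $\mu_n$ and the $x_\alpha(\OO)$. Hence it is also generated by $\widetilde I$ and the $w_\alpha$, $\alpha\in\Delta$.

\subsection{Representations}\label{Reps}

Representations of compact groups are assumed to be complex, smooth, nonzero, and of finite dimension. A representation is \textit{genuine} if $\mu_n$ acts by a faithful character.

We often use the following standard fact. Suppose that a finite group $P$ acts on $V$ and that all commutators act by scalars. Let $P_0$ be the radical of the resulting pairing on $P$. Then $\dim V\ge[P:P_0]^{1/2}$. If $V$ is irreducible, then equality holds and $V$ is determined by the character through which $P_0$ acts.

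\section{Splitting}\label{Splitting}

In this section $n=p$. The main result is Proposition \ref{Carpet}, which gives a large subgroup of $\widetilde I$ meeting $\mu_p$ trivially. We first describe its coefficients. Put $s=\lceil c/2\rceil$ and $s'=\lfloor c/2\rfloor+1$, so that $s+s'=c+1$, and define
\[R=\{y^p+z:y\in\OO,\ z\in\pp^s\},\qquad J=\{y^p+z:y\in\pp,\ z\in\pp^{s'}\},\qquad\mm=R\cap\pp.\]
Since $c/2\le e$, we have $p\OO\subseteq\pp^s$ and $p\pp\subseteq\pp^{s'}$. Therefore $R$ is a local ring with residue field $\mathbb F_q$, the set $J$ is an ideal of $R$, and $(U^1)^p\subseteq1+J$. Counting $p$-th powers gives
\[[\OO:R]=[\pp:\mm]=q^{\#\{0<i<c/2\,:\,p\nmid i\}},\qquad[\pp:J]=q^{\#\{0<i\le c/2\,:\,p\nmid i\}}.\]
By the symmetry $i\mapsto c-i$,
\begin{equation}\label{Index}
[\OO:R]\,[\pp:J]=[\OO:R]^2[\mm:J]=q^e.
\end{equation}
Moreover $\mm=J$, unless $p=2$ and $e$ is odd. In that case $1+\mm=(1+J)U^e$.

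\begin{lemma}\label{Isotropic}
We have $(R^\times,1+J)=1$, and $\kappa(a,b)=1$ for $a\in R$ and $b\in J$.
\end{lemma}

\Pf We have $R^\times\subseteq F^{\times p}U^s$ and $1+J\subseteq F^{\times p}U^{s'}$, and $(U^s,U^{s'})=1$ by Lemma \ref{Symbol}. This proves the first claim, and the second when $a$ is a unit. If $a\in\mm$ and $ab\neq0$, apply \eqref{Id} to $-a,b$. It expresses $\kappa(a,b)$ as the symbol of an element of $1+J$ and an element of $R^\times$.\EndProof

Next we treat the torus. Let $T_R\subset T$ be generated by the elements $y(u)$ with either $y\in Y$ and $u\in1+\mm$, or $y\in Y_p$ and $u\in U^1$. If $\alpha\in\Phi_p$ and $y\in Y_p$, then $p$ divides $\langle\alpha,y\rangle$. Hence $\alpha(T_R)\subseteq1+\mm$ for $\alpha\in\Phi_p$. Put $E_\alpha=1+J$ for $\alpha\in\Phi_p$ and $E_\alpha=U^1$ otherwise, and let
\[T^*=\prod_{\alpha\in\Delta}h_\alpha(E_\alpha).\]

\begin{lemma}\label{Torus}$ $
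\begin{enumerate}
\item $T^*$ is a central subgroup of $\Tt_R$, and $T^*\cap\mu_p=1$.
\item $T^*$ is normalized by the $w_\alpha$, $\alpha\in\Delta$, and contains $h_\beta(E_\beta)$ for every root $\beta$.
\item Every irreducible genuine representation $\tau$ of $\Tt_R/T^*$ is isomorphic to its conjugates by the $w_\alpha$, $\alpha\in\Delta$, and $(\dim\tau)^2\le[\mm:J]^{r_p}$.
\end{enumerate}
\end{lemma}

\Pf By \eqref{R3} and Lemma \ref{Isotropic}, each $h_\alpha$ is a homomorphism from $E_\alpha$ to the center of $\Tt_R$. The simple coroots form a basis of $Y$, so (1) follows.

For $t\in T^*$ and $\alpha\in\Delta$ we have $\alpha(t)\in E_\alpha$, because $(U^1)^p\subseteq1+J$. So $w_\alpha$ normalizes $T^*$, by the first identity in \eqref{R5}. The symbol in the second identity is trivial for $u\in E_\alpha$. Every root is conjugate to a simple root, and (2) follows.

The quotient of $\Tt_R$ by its center is a quotient of $(Y/Y_p)\otimes\big((1+\mm)/(1+J)\big)$. This gives the bound in (3). For the invariance it suffices to show that $w_\alpha$ fixes each central $t\in\Tt_R$ modulo $T^*$. By \eqref{R5} this holds if $\alpha(t)\in E_\alpha$, which is clear when $\alpha\notin\Phi_p$ or $\mm=J$. Otherwise $p=2$, $e$ is odd, and $\alpha(t)\in(1+J)U^e$. Since $t$ commutes with $h_\alpha(U^e)$, we have $(U^e,\alpha(t))=1$. Lemmas \ref{Symbol} and \ref{Isotropic} then give $\alpha(t)\in(1+J)U^{e+1}=1+J$.\EndProof

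For $\alpha\in\Phi^+$ define
\[(A_\alpha,A_{-\alpha})=\begin{cases}(R,J),&\text{if }\alpha\in\Phi_p;\\(\OO,\pp),&\text{if }\alpha\notin\Phi_p.\end{cases}\]
Let $X_\alpha=x_\alpha(A_\alpha)$. For a set of roots $\Psi$, let $X_\Psi$ be the group generated by the $X_\alpha$ with $\alpha\in\Psi$. These groups are normalized by $\Tt_R$.

\begin{proposition}\label{Carpet}
The set $H^*=X_{-\Psi}T^*X_\Psi$ is the same for every positive system $\Psi$. It is a group, and $H^*\cap\Tt=T^*$. In particular $H^*\cap\mu_p=1$.
\end{proposition}

\Pf We use the argument of Bruhat-Tits \cite[\S6.4]{BT72}. First we check that in \eqref{R1},
\[C_{ij}a^ib^j\in A_\gamma\qquad\text{for }a\in A_\alpha,\ b\in A_\beta,\ \gamma=i\alpha+j\beta.\]
If $\gamma$ is negative, then so is $\alpha$ or $\beta$. This settles the cases $\gamma\notin\Phi_p$ and $\alpha,\beta\in\Phi_p$. In the remaining cases $\gamma$ is long, and the roots lie in a system $B_2$ with $p=2$ or $G_2$ with $p=3$. If $\alpha$ is long and $\beta$ is short, then $p\mid j$. Hence $b^j\in R$, and $b^j\in J$ when $\beta$ is negative. If both roots are short, then $p\mid C_{ij}$, and we use $p\OO\subseteq R$ and $p\pp\subseteq J$.

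It follows that if $\Psi$ is a positive system, or a positive system with one simple root removed, then $X_\Psi=\prod_{\alpha\in\Psi}X_\alpha$ in any order.

For $\alpha\in\Phi^+$, relation \eqref{R4} and Lemmas \ref{Isotropic} and \ref{Torus} give $X_\alpha X_{-\alpha}\subseteq X_{-\alpha}T^*X_\alpha$. Taking inverses gives the same inclusion with $\alpha$ and $-\alpha$ exchanged. So $X_{-\alpha}T^*X_\alpha=X_\alpha T^*X_{-\alpha}$. Thus $X_{-\Psi}T^*X_\Psi$ is unchanged when $\Psi$ is reflected in one of its simple roots, and it is independent of $\Psi$. It is therefore stable under left multiplication by $T^*$ and by every $X_\alpha$, so it is a group. The equality $H^*\cap\Tt=T^*$ follows from uniqueness of factorization in the big cell.\EndProof

Let $K_c^*$ be the subgroup generated by all $x_\alpha(\pp^c)$ and $h_\alpha(U^c)$. It lies in $H^*$, so it maps isomorphically onto $K_c$. It is normal in $\Kt$. Indeed, $\kappa(a,b)=1$ for $a\in\OO$ and $b\in\pp^c$ by Lemma \ref{Symbol}, so \eqref{R1}, \eqref{R2}, and \eqref{R4} show that every $x_\alpha(a)$ with $a\in\OO$ normalizes it.

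\section{Representations of Least Level}\label{Level}

The \textit{level} of a representation of $\Kt$ is the least $m\ge0$ such that $x_\alpha(\pp^m)$ acts trivially for the long roots $\alpha$. In this section we show that genuine representations have level at least $c$, and we bound their dimension when the level is $c$. The threshold $c$ is classical \cite{BMS67,DS75}; see also \cite{KT25}.

\begin{lemma}\label{LevelLemma}
Let $V$ be a genuine representation of $\Kt$ of level $m$. Then $m\ge c$, and $m>c$ if $n\ne p$. The elements of $x_\alpha(\pp^m)$ and $h_\alpha(U^m)$ act trivially for every root $\alpha$.
\end{lemma}

\Pf Let $m'=\max(m,1)$, let $\alpha$ be long, and take $a\in\OO$ and $b\in\pp^{m'}$. By \eqref{R4}, the element $\kappa(a,b)h_\alpha(1+ab)$ acts trivially. Taking $a=-1$ shows that $h_\alpha(U^{m'})$ acts trivially. Since $V$ is genuine, $\kappa(a,b)=1$ for all such $a,b$. Letting $a$ be a unit or $-\varpi$, we find that $U^{m'+1}$ lies in the kernel $F^{\times n}$ of the Hilbert symbol. Hence $m'\ge c\ge2$, and $m=m'$. If $m=c$ and $n\ne p$, then $(U^c)^p\subseteq U^{c+1}\subseteq F^{\times p^2}$. This gives $U^c\subseteq\mu_pF^{\times p}=F^{\times p}$, a contradiction.

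For short roots we use descending induction on $i\ge m$. Suppose that all $x_\gamma(\pp^{i+1})$ act trivially, and let $a\in\pp^i$. Choose a long root $\alpha$ and a short root $\beta$ forming a base of a system $B_2$ or $G_2$. The commutator $[x_\alpha(a),x_\beta(1)]$ acts trivially. In $B_2$ it acts as $x_{\alpha+\beta}(\pm a)$. In $G_2$ it acts as $z=x_{\alpha+\beta}(\pm a)x_{\alpha+2\beta}(\pm a)$, and $[x_{-\alpha}(1),z]$ acts as $x_\beta(\pm a)$. In either case $x_\gamma(\pp^i)$ acts trivially for one short root $\gamma$, hence for all. The claim for $h_\gamma(U^m)$ follows from \eqref{R4} as before.\EndProof

\begin{proposition}\label{MinLevel}
Let $n=p$, and let $V$ be a genuine representation of $\Kt_1/K_c^*$. Then $\dim V\ge q^{eN_p/2}=p^{dN_p/2}$.
\end{proposition}

\Pf If $i,j\ge1$ and $i+j\ge c$, then commutators in $\Kt/K_c^*$ define a bimultiplicative pairing $K_i\times K_j\to\mu_p$. We evaluate it on generators. For $a\in\pp^i$ and $b\in\pp^j$, relations \eqref{R3} and \eqref{R4} and Lemma \ref{Symbol} give
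\[[x_\alpha(a),x_{-\alpha}(b)]=\lambda(ab)^{iQ(\alpha^\vee)},\qquad[h_\alpha(1+a),h_\beta(1+b)]=\lambda(ab)^{iB(\alpha^\vee,\beta^\vee)}.\]
All other pairs of generators commute modulo $K_c^*$, by \eqref{R1} and \eqref{R2}. Thus the pairing is trivial when $i+j>c$. When $i+j=c$ and $p\nmid i$, its left kernel contains $K_{i+1}$ and has index $q^{N_p}$ in $K_i$.

In particular $A=\Kt_{s'}/K_c^*$ is an abelian normal subgroup. Choose a character $\chi$ of $A$ with nonzero eigenspace $V_\chi$, and let $S\subseteq K_1$ be its stabilizer. Then
\[\dim V\ge[K_1:S]\dim V_\chi,\qquad[K_1:S]=\prod_{i\ge1}[K_i:(S\cap K_i)K_{i+1}].\]
Let $0<i<c/2$. Then $c-i\ge s'$, and $\chi$ is faithful on $\mu_p$. So $S\cap K_i$ pairs trivially with $K_{c-i}$. If $p\nmid i$, the $i$-th factor of the product is therefore at least $q^{N_p}$.

If $c/2$ is an integer prime to $p$, then $\Kt_{c/2}$ centralizes $A$ and acts on $V_\chi$. In this case Subsection \ref{Reps} gives $\dim V_\chi\ge q^{N_p/2}$. Altogether we obtain a factor $q^{N_p/2}$ for each of the $e$ integers between $0$ and $c$ that are prime to $p$.\EndProof

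\section{Small Genuine Representations}\label{Construction}

In this section $n=p$, and we fix any faithful character of $\mu_p$. We show that Proposition \ref{MinLevel} is sharp. For simply-laced groups of rank at least $2$ and $p=2$, a representation with the irreducibility property below was first constructed in \cite{S12,KT25}.

\begin{theorem}\label{Existence}
The group $\Kt/K_c^*$ has a genuine representation $\omega$ of dimension $p^{dN_p/2}$. Its restriction to $\Kt_1$ is irreducible.
\end{theorem}

\Pf Let $H=\Tt_RH^*\subseteq\widetilde I$. By Proposition \ref{Carpet}, $H/H^*\cong\Tt_R/T^*$. Inflate an irreducible genuine representation $\tau$ of this quotient to $H$, and put $\sigma=\Ind_H^{\widetilde I}\tau$. It is trivial on $K_c^*$.

The group $(T\cap K_1)/T_R\cong(Y/Y_p)\otimes(U^1/(1+\mm))$ has order at most $[\OO:R]^{r_p}$. The Iwahori factorizations of $I$ and $H$, Lemma \ref{Torus}, and \eqref{Index} give
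\[\dim\sigma\le\big([\OO:R][\pp:J]\big)^{|\Phi_p|/2}\,[\OO:R]^{r_p}\,[\mm:J]^{r_p/2}=q^{eN_p/2}.\]
By Proposition \ref{MinLevel}, equality holds and $\sigma_1=\sigma|_{\Kt_1}$ is irreducible. Since $R$ surjects onto $\mathbb F_q$, we have $H\Kt_1=\widetilde I$. Hence $\sigma_1=\Ind_{H_1}^{\Kt_1}\tau$, where $H_1=H\cap\Kt_1$.

Next we show that $\sigma_1$ is invariant under $w=w_\alpha$ for $\alpha\in\Delta$. We compare factorizations, as in \cite[Section 3]{K21}. Let $g\in H\cap wHw^{-1}$, and let $t\in\Tt_R$ be its middle factor with respect to $\Phi^+$. By uniqueness, $w^{-1}tw$ is the middle factor of $w^{-1}gw\in H$ with respect to $w^{-1}\Phi^+$. Proposition \ref{Carpet} gives $\tau(g)=\tau(t)$ and $\tau(w^{-1}gw)=\tau(w^{-1}tw)$. By Lemma \ref{Torus}(3), $\tau$ and its conjugate are isomorphic on $H_1\cap wH_1w^{-1}$. Mackey's formula now gives a nonzero map between $\sigma_1$ and its conjugate, so they are isomorphic.

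Thus $\sigma_1$ is an invariant irreducible representation of the normal $p$-subgroup $\Kt_1/K_c^*$ of $\Kt/K_c^*$. Such a representation extends if it extends to the preimage of a Sylow subgroup of $K/K_1$ for each prime \cite[Corollary 11.31]{I76}. For primes other than $p$ this is automatic \cite[Corollary 8.16]{I76}. For $p$ the extension is $\sigma$.\EndProof

\begin{proposition}\label{BigSplit}
Suppose that $p$ is odd, or that $p=2$ and $\sqrt{-1}\in F$, or that $p=2$, $e$ is even, and $Y_2=2Y$. Then $\Kt$ has an open subgroup of index at most $p^{1+dN_p/2}$ that meets $\mu_p$ trivially.
\end{proposition}

\Pf We keep the notation of the last proof. In each case $\mm=J$, so $\tau$ is a character. We claim that $\tau^p=1$. In the third case $\Tt_R=\mu_2T^*$. In the first two cases $(u,u)=(u,-1)=1$. So for fixed $u\in U^1$ the elements $h_\alpha(u)$ commute, and $h_\alpha(u)^p=h_\alpha(u^p)\in T^*$. Hence the $p$-th power of any lift of $y(u)$ lies in $T^*$, and the claim follows.

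The group $H_1$ is generated by $\Tt_R$ and the $x_\alpha(A_\alpha\cap\pp)$. Since $\mm=J$, the set $A_\alpha\cap\pp$ depends only on the length of $\alpha$. So the group $S$ generated by $H$ and the $w_\alpha$, $\alpha\in\Delta$, normalizes the pair $(H_1,\tau)$. By Frobenius reciprocity, $\tau$ occurs exactly once in $\omega|_{H_1}$. Therefore $S$ acts on this line by a genuine character $\chi$, which extends $\tau|_{H_1}$.

For $a\in A_\alpha$ we have $\chi(x_\alpha(a))^p=\tau(x_\alpha(pa))=1$. Thus $\chi^p$ is trivial on $H$. Each $w_\alpha$ is a product of $S$-conjugates of $x_\alpha(\pm1)$, so $\chi^p=1$. Finally $S\Kt_1=\Kt$, which gives $[\Kt:S]\le[\Kt_1:H_1]=\dim\omega$. The kernel of $\chi$ is the required subgroup.\EndProof

In one case there is a smaller representation, of higher level.

\begin{lemma}\label{OddWeil}
If $\Phi=A_1$ and $q=2$, then $\Kt$ has a genuine representation of dimension $2^{d-1}$.
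\end{lemma}

\Pf Let $\psi$ be a character of $F$ that is trivial on $4\pp$ but not on $4\OO$. In the Weil representation on $C_c^\infty(F)$, the element $x_\alpha(b)$ multiplies $f(y)$ by $\psi(by^2)$. The element $w_\alpha$ acts by a multiple of the Fourier transform with kernel $\psi(2yy')$. So $\Kt$ preserves the space of odd functions on $\OO/2\pp$. Its dimension is $(q^{e+1}-q^e)/2=2^{d-1}$.\EndProof

\section{Representations of Higher Level}\label{Higher}

Now $n>1$ is again any power of $p$. Define
\[\delta(\Phi,F)=\begin{cases}2^{d-1},&\text{if }\Phi=A_1\text{ and }q=2;\\3^{7d/2},&\text{if }\Phi=G_2\text{ and }p=3;\\2^{\nu d},&\text{otherwise.}\end{cases}\]

\begin{theorem}\label{Lower}
Every genuine representation $V$ of $\Kt$ has dimension at least $\delta(\Phi,F)$. The bound is attained if $n=2$, or if $n=3$ and $\Phi=G_2$.
\end{theorem}

Restriction to a Heisenberg subgroup is the method of Landazuri-Seitz \cite{LS74}, which was carried over to local rings in \cite{BKMS17}. On its own it gives an exponent that is linear in the rank, while $\nu$ is quadratic. We gain the difference from the multiplicity space, which is a genuine representation of a smaller group.

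Let $m$ be the level of $V$ and let $\theta$ be the highest root. Put $\Sigma=\{\gamma\in\Phi:\langle\gamma,\theta^\vee\rangle=1\}$ and $|\Sigma|=2g$. The groups $x_\gamma(F)$ with $\gamma\in\Sigma\cup\{\theta\}$ generate a Heisenberg group $L$ with center $x_\theta(F)$. Let $L_i$ be generated by the corresponding $x_\gamma(\pp^i)$. The only nontrivial commutators of root elements in $L$ are
\[[x_\gamma(a),x_{\theta-\gamma}(b)]=x_\theta(C_\gamma ab).\]
Call a character $\psi$ of $\OO/\pp^m$ \textit{primitive} if it is nontrivial on $\pp^{m-1}$. Let $V_\psi$ be the $\psi$-eigenspace of $x_\theta(\OO)$. It is stable under $L_0$, and it is nonzero for some primitive $\psi$.

Let $\mathbf M$ be the semisimple subgroup of $\G$ whose roots are orthogonal to $\theta$. It is the derived group of a Levi subgroup, so it is simply-connected.

\begin{lemma}\label{Descent}
Suppose that $\Phi$ is simply-laced of rank at least $2$, or that $\Phi=G_2$ and $p\ne3$. Let $\psi$ be primitive with $V_\psi\ne0$. Then $\dim V_\psi=q^{mg}\dim W$, where $W$ is a genuine representation of the preimage of $\mathbf M(\OO)$.
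\end{lemma}

\Pf The constants $C_\gamma$ are units. So $L_0/L_m$ has a unique irreducible representation $\eta$ with central character $\psi$, and $\dim\eta=q^{mg}$. By Lemma \ref{LevelLemma}, $L_m$ acts trivially on $V$. Hence $V_\psi\cong\eta\otimes W$ with $W=\mathrm{Hom}_{L_0}(\eta,V_\psi)$. The preimage of $\mathbf M(\OO)$ preserves $V_\psi$. It therefore suffices to extend $\eta$ to $L_0\rtimes\mathbf M(\OO)$.

Extend $\psi$ to $F$. The smooth irreducible representation $\Omega$ of $L$ with central character $\psi$ is compactly induced from the representation $\eta\psi$ of $L_0x_\theta(F)$, and $\Omega^{L_m}=\eta$. The group $\mathbf M$ acts on the symplectic space $\mathcal X=L/x_\theta(F)$, and the metaplectic double cover of $\mathrm{Sp}(\mathcal X)$ acts on $\Omega$. We show that this cover splits over $\mathbf M(F)$; compare \cite{KS90}. Since $\mathbf M(\OO)$ normalizes $L_m$, this will give the extension.

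Central extensions of a split simply-connected group by $K_2$ are classified, additively and functorially, by the Weyl-invariant integral quadratic forms on its coroot lattice \cite[Theorem 4.7]{BD01}. The pullback of the metaplectic cover is the push-out, by the quadratic Hilbert symbol, of the extension with form
\[Q'(y)=\frac12\sum_{\gamma\in\Sigma}\langle\gamma,y\rangle^2.\]
So it splits if $Q'(\beta^\vee)$ is even for every root $\beta$ of $\mathbf M$. In type $G_2$ this value is $10$. In the simply-laced case it is the number of $\gamma\in\Sigma$ with $\langle\gamma,\beta^\vee\rangle=1$. That number is even, because $\gamma\mapsto-s_\theta s_\beta\gamma=\theta+\beta-\gamma$ is an involution of this set with no fixed point.\EndProof

\noindent\textbf{Proof of Theorem \ref{Lower}:} The last assertion follows from Theorem \ref{Existence} and Lemma \ref{OddWeil}. We prove the bound.

Suppose that $p=2$, or that $p=3$ and $\Phi=G_2$. If $m=c$, then Lemma \ref{LevelLemma} shows that $n=p$ and that $K_c^*$ acts trivially, so Proposition \ref{MinLevel} applies. In these cases we may therefore assume that $m>c$. Put $x=q^m/4^d$. Then
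\begin{equation}\label{Slack}
x(1-q^{-1})\ge1.
\end{equation}
Indeed, if $p=2$, then $x=q^{m-2e}\ge q$. If $p$ is odd, then $m\ge c$ and $d\ge p-1$, so
\[x\ge(p^{p/(p-1)}/4)^d\ge p^p/4^{p-1}\ge27/16,\]
while $1-q^{-1}\ge2/3$.

The group $\Tt\cap\Kt$ permutes the spaces $V_\psi$ through the character $\theta$. Outside types $A_1$ and $C_r$, we have $\theta(T\cap K)=\OO^\times$. Then all $q^m(1-q^{-1})$ primitive characters have the same multiplicity. In types $A_1$ and $C_r$ only squares occur. The congruence $u^2\equiv1$ modulo $\pp^m$ has two solutions for odd $p$. For $p=2$ it forces $u\equiv\pm1$ modulo $\pp^{m-e}$, so it has at most $2q^e$ solutions. Thus the orbit of a primitive character has size at least
\begin{equation}\label{Orbit}
4^d/2\quad\text{if }p\text{ is odd},\qquad\qquad2^d(q-1)/2\quad\text{if }p=2.
\end{equation}

\textit{Type $A_1$.} The numbers in \eqref{Orbit} are at least $\delta(A_1,F)$.

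\textit{The types in Lemma \ref{Descent}.} We use induction on the rank. The root system of $\mathbf M$ and the integer $g$ are as follows, where $A_0$ is empty, $D_2=A_1^2$, and $D_3=A_3$.
\begin{center}\medskip
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$\Phi$&$A_r$&$D_r$&$E_6$&$E_7$&$E_8$&$G_2$\\\hline
$\mathbf M$&$A_{r-2}$&$A_1\times D_{r-2}$&$A_5$&$D_6$&$E_7$&$A_1$\\\hline
$g$&$r-1$&$2r-4$&$10$&$16$&$28$&$2$\\\hline
\end{tabular}\medskip
\end{center}
Let $\nu_M$ be the sum of the values of $\nu$ on the simple factors of $\mathbf M$. In every column $\nu=2(g+1)+\nu_M$, and $\mathbf M$ has at most $g$ factors of type $A_1$.

The preimages of the simple factors commute with one another. Each is the $n$-fold cover of that factor. In type $G_2$ this holds after applying the automorphism $\zeta\mapsto\zeta^3$ of $\mu_n$. So $W$ contains a tensor product of genuine representations of these covers. By induction, $\dim W\ge2^{\nu_Md}$ if $q\ne2$, and $\dim W\ge2^{\nu_Md-g}$ if $q=2$. In the second case $x\ge2$. In both cases, then, $x^g\dim W\ge2^{\nu_Md}$. Lemma \ref{Descent} and \eqref{Slack} give
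\[\dim V\ge q^m(1-q^{-1})\,q^{mg}\dim W=4^{d(g+1)}\cdot x(1-q^{-1})\cdot x^g\dim W\ge2^{\nu d}.\]

\textit{Types $B_r$ $(r\ge3)$ and $F_4$.} The long roots form a system $D_r$ or $D_4$ with the same value of $\nu$. Pull $V$ back to the $n$-fold cover of the corresponding simply-connected group, and apply the previous case.

\textit{Type $C_r$ $(r\ge2)$.} The long roots form a system $A_1^r$. Restriction gives $\dim V\ge2^{rd}$ unless $q=2$. If $q=2$, then $d=e$ and $m\ge2e+1$. Here $g=r-1$ and $C_\gamma=\pm2$, so the radical of the commutator pairing of $L_0$ on $V_\psi$ has index $2^{2(m-e)(r-1)}$. By \eqref{Orbit} and Subsection \ref{Reps},
\[\dim V\ge2^{e-1}\cdot2^{(e+1)(r-1)}=2^{er+r-2}\ge2^{rd}.\]

\textit{Type $G_2$ with $p=3$.} The two pairs $\{\gamma,\theta-\gamma\}$ have constants $\pm1$ and $\pm3$. Hence $\dim V_\psi\ge q^m\cdot q^{m-e}$. Since $m\ge c+1$ and $c=3e/2$,
\[\dim V\ge q^{3m-e}(1-q^{-1})\ge q^{7e/2}q^2(q-1)>3^{7d/2}.\]
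This covers all types.\EndProof

\section{Noncongruence Representations and Subgroups}\label{Noncongruence}

We return to $\Gamma=\G(\OO_k)$. The results of \cite{BMS67,M68,M69,Se70} identify \eqref{Global} with the restriction of the adelic metaplectic extension. We need the following consequences, for each divisor $n$ of $|C|$.
\begin{enumerate}
\item[(a)] The preimages of distinct factors $\G(\OO_v)$ commute.
\item[(b)] The preimage of $\G(\OO_v)$ in $\widehat\Gamma/C^n$ is the $n$-fold cover attached to the Hilbert symbol of $k_v$.
\item[(c)] The extension $\widehat\Gamma/C^n$ splits over $\prod_{v\nmid n}\G(\OO_v)$.
\end{enumerate}
A representation of $\Gamma$ with finite image is noncongruence exactly when $C$ acts nontrivially. A subgroup of finite index is noncongruence exactly when its closure does not contain $C$.\medskip

\noindent\textbf{Proof of Theorem \ref{MainDim}:} Let $V$ be an irreducible representation of $\widehat\Gamma$ on which $C$ acts by a nontrivial character. Write the order of this character as $nn'$, where $n>1$ is a power of a prime $p$ and $p\nmid n'$. The group $\widehat\Gamma/C^{nn'}$ is the fiber product of the $n$-fold and $n'$-fold covers. By (a)--(c), it contains commuting copies of the $n$-fold covers $\Kt_v$ for $v\mid p$. So $V$ contains a tensor product of genuine representations of these groups. Theorem \ref{Lower} gives
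\begin{equation}\label{Product}
\dim V\ge\prod_{v\mid p}\delta(\Phi,k_v).
\end{equation}
The local degrees sum to $[k:\Q]$. Hence the product is $2^{[k:\Q]-t}$ for $(\Phi,p)=(A_1,2)$, it is $3^{7[k:\Q]/2}$ for $(\Phi,p)=(G_2,3)$, and it is $2^{\nu[k:\Q]}$ otherwise. The prime $3$ divides $|C|$ exactly when $\sqrt{-3}\in k$, and $3^{7/2}<2^7$. This proves the lower bound.

For the converse, let $p=3$ if $\Phi=G_2$ and $\sqrt{-3}\in k$, and let $p=2$ otherwise. By (a)--(c), the central product $P$ of the $p$-fold covers $\Kt_v$, $v\mid p$, is a quotient of $\widehat\Gamma$, and $C$ maps onto $\mu_p\subset P$. For each $v\mid p$, Section \ref{Construction} provides a representation of $\Kt_v$ of dimension $\delta(\Phi,k_v)$ with any prescribed faithful character of $\mu_p$. Choose the same character for all $v$. The tensor product is then a noncongruence representation that attains \eqref{Product}.\EndProof

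\noindent\textbf{Proof of Theorem \ref{MainIndex}:} Let $\Lambda\subset\widehat\Gamma$ be an open subgroup with $b=[C:C\cap\Lambda]>1$. The quotient $C\Lambda/\Lambda$ is cyclic of order $b$. Inducing a faithful character of it gives a representation of dimension $[\widehat\Gamma:\Lambda]/b$, on which $C$ acts by a character of order $b$. Hence
\[[\widehat\Gamma:\Lambda]\ge b\cdot\dnc(\Gamma).\]
If $\Phi=G_2$ and $b=2$, then \eqref{Product} gives the stronger bound $2^{1+7[k:\Q]}>3^{1+7[k:\Q]/2}$. All the lower bounds follow.

In the cases where equality is claimed, take $p$ and $P$ as in the last proof. Proposition \ref{BigSplit} applies at every $v\mid p$. The product of the resulting subgroups meets $\mu_p$ trivially, and its index in $P$ is at most $p^{1+[k:\Q]N_p/2}$. Its preimage in $\Gamma$ is a noncongruence subgroup of the same index.\EndProof

\section{The Steinberg Group}\label{Steinberg}

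For $\ell\ge3$, the kernel of $\St_\ell(\Z)\to\SL_\ell(\Z)$ is central of order $2$, and is generated by the symbol $z=\{-1,-1\}$ \cite[Theorem 10.1]{Mi71}. Let $\Kt$ be the double cover of $\SL_\ell(\Z_2)$, and put $\nu=\lfloor(\ell^2-1)/2\rfloor$. Since $(-1,-1)=-1$ over $\Q_2$, the natural map
\begin{equation}\label{StMap}
\St_\ell(\Z)\rightarrow\Kt\times\prod_{p\ne2}\SL_\ell(\Z_p)
\end{equation}
sends $z$ to $-1$. It is therefore injective with dense image. The preimage $\Lambda$ of $K_2^*\times\prod_{p\ne2}\SL_\ell(\Z_p)$ maps isomorphically onto the principal congruence subgroup of level $4$. So the congruence subgroup property of $\SL_\ell(\Z)$ \cite{BMS67} shows that \eqref{StMap} is the profinite completion. By Theorem \ref{Lower}, a representation of $\St_\ell(\Z)$ with finite image in which $z$ acts by $-1$ has dimension at least $2^\nu$.\medskip

\noindent\textbf{Proof of Theorem \ref{MainSt}:} The sum of the standard representation and the representation $\omega$ of Theorem \ref{Existence} is faithful, and has dimension $\ell+2^\nu$.

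Conversely, let $\pi$ be a faithful representation of finite dimension. By superrigidity \cite[Chapter VIII, Theorem B]{Ma91}, $\pi$ agrees with an algebraic representation $\rho$ of $\SL_\ell$ on a subgroup $\Lambda'\subseteq\Lambda$ of finite index. We may assume that $\Lambda'$ is normal in $\St_\ell(\Z)$. Then $\varphi(g)=\rho(g)^{-1}\pi(g)$ commutes with $\rho(\Lambda')$, and hence with $\rho(\SL_\ell(\mathbb C))$ by Zariski density. Thus $\varphi$ is a representation with finite image, and
\[\pi\cong\bigoplus_i\rho_i\otimes\varphi_i,\]
where each $\rho_i$ is irreducible and algebraic, and each $\varphi_i$ is irreducible with finite image.

Since $\pi$ is faithful, some $\rho_i$ is nontrivial and some $\varphi_j$ sends $z$ to $-1$. Then $\dim\rho_i\ge\ell$ and $\dim\varphi_j\ge2^\nu$. If $i\ne j$, then $\dim\pi\ge\ell+2^\nu$. If $i=j$, then $\dim\pi\ge\ell\cdot2^\nu\ge\ell+2^\nu$.\EndProof

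\begin{thebibliography}{99}

\bibitem{BKMS17}
Bardestani, M.; Karimianpour, C.; Mallahi-Karai, K.; Salmasian, H.
\textit{Faithful representations of Chevalley groups over quotient rings of non-Archimedean local fields.}
Groups Geom. Dyn. 11 (2017), 57--74.

\bibitem{BMS67}
Bass, H.; Milnor, J.; Serre, J.-P.
\textit{Solution of the congruence subgroup problem for $\SL_n$ $(n\ge3)$ and $\mathrm{Sp}_{2n}$ $(n\ge2)$.}
Publ. Math. IH\'ES 33 (1967), 59--137.

\bibitem{BCRR}
Benson, D.; Campagnolo, C.; Ranicki, A.; Rovi, C.
\textit{Cohomology of symplectic groups and Meyer's signature theorem.}
arXiv:1710.04851.

\bibitem{BT72}
Bruhat, F.; Tits, J.
\textit{Groupes r\'eductifs sur un corps local, I.}
Publ. Math. IH\'ES 41 (1972), 5--251.

\bibitem{BD01}
Brylinski, J.-L.; Deligne, P.
\textit{Central extensions of reductive groups by $K_2$.}
Publ. Math. IH\'ES 94 (2001), 5--85.

\bibitem{DS75}
Dennis, R. K.; Stein, M. R.
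\textit{$K_2$ of discrete valuation rings.}
Adv. Math. 18 (1975), 182--238.

\bibitem{FV02}
Fesenko, I. B.; Vostokov, S. V.
\textit{Local fields and their extensions.}
Second edition. American Mathematical Society, 2002.

\bibitem{GS99}
Grunewald, F.; Schwermer, J.
\textit{On the concept of level for subgroups of $\SL_2$ over arithmetic rings.}
Israel J. Math. 114 (1999), 205--220.

\bibitem{I76}
Isaacs, I. M.
\textit{Character theory of finite groups.}
Academic Press, 1976.

\bibitem{K21}
Karasiewicz, E.
\textit{A Hecke algebra on the double cover of a Chevalley group over $\Q_2$.}
arXiv:2003.13248.

\bibitem{KT25}
Karasiewicz, E.; Takeda, S.
\textit{Minimal depth $K$-types for wild double covers and Shimura correspondences.}
arXiv:2510.23265.

\bibitem{KS90}
Kazhdan, D.; Savin, G.
\textit{The smallest representation of simply laced groups.}
Israel Math. Conf. Proc. 2 (1990), 209--223.

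\bibitem{LS74}
Landazuri, V.; Seitz, G. M.
\textit{On the minimal degrees of projective representations of the finite Chevalley groups.}
J. Algebra 32 (1974), 418--443.

\bibitem{Ma91}
Margulis, G. A.
\textit{Discrete subgroups of semisimple Lie groups.}
Springer, 1991.

\bibitem{MS03}
Mason, A. W.; Schweizer, A.
\textit{The minimum index of a non-congruence subgroup of $\SL_2$ over an arithmetic domain.}
Israel J. Math. 133 (2003), 29--44.

\bibitem{M69}
Matsumoto, H.
\textit{Sur les sous-groupes arithm\'etiques des groupes semi-simples d\'eploy\'es.}
Ann. Sci. \'Ecole Norm. Sup. (4) 2 (1969), 1--62.

\bibitem{Mi71}
Milnor, J.
\textit{Introduction to algebraic $K$-theory.}
Annals of Mathematics Studies 72. Princeton University Press, 1971.

\bibitem{M68}
Moore, C. C.
\textit{Group extensions of $p$-adic and adelic linear groups.}
Publ. Math. IH\'ES 35 (1968), 157--222.

\bibitem{N21}
Noguchi, H.
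\textit{On multiplier systems and theta functions of half-integral weight for the Hilbert modular group $\SL_2(\mathfrak o)$.}
arXiv:2102.10723.

\bibitem{S12}
Savin, G.
\textit{Shimura correspondence for finite groups.}
Math. Res. Lett. 19 (2012), 461--468.

\bibitem{Se70}
Serre, J.-P.
\textit{Le probl\`eme des groupes de congruence pour $\SL_2$.}
Ann. of Math. 92 (1970), 489--527.

\bibitem{S73}
Stein, M. R.
\textit{Surjective stability in dimension $0$ for $K_2$ and related functors.}
Trans. Amer. Math. Soc. 178 (1973), 165--191.

\bibitem{St68}
Steinberg, R.
\textit{Lectures on Chevalley groups.}
University Lecture Series 66. American Mathematical Society, 2016.

\bibitem{W64}
Wohlfahrt, K.
\textit{An extension of F. Klein's level concept.}
Illinois J. Math. 8 (1964), 529--535.

\end{thebibliography}
\end{document}
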